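\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\e}{\varepsilon}

\title{Instability of the band rank of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether Rudolph's band rank of a braid is unchanged when trivial strands are added. We show that the inclusion $B_n\subset B_N$ preserves the rank only when $n=2$ or $(n,N)=(3,4)$, and that in all other cases braids of bounded rank in $B_N$ can have arbitrarily large rank in $B_n$. We also find ribbon knots of braid index three whose $3$-braid representatives need arbitrarily many bands.
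\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

In \cite{R} Rudolph defines the \emph{rank} $\rk_n(\beta)$ of a braid $\beta\in B_n$ as the least number of bands whose product is $\beta$. Adding trivial strands embeds $B_n$ in $B_N$ for $N>n$, and $\rk_N(\beta)\leq \rk_n(\beta)$. This raises the following question.

\begin{question}\label{question:main}
Is the rank independent of the number of strands? If not, is $\rk_n(\beta)$ at least bounded in terms of $\rk_N(\beta)$ and $N$?
\end{question}

The rank can be read in three ways: (1) as a word norm, (2) as the complexity of a surface in the $4$-ball, and (3) as a distance from quasipositivity.

A \emph{positive band} is a conjugate of $\sigma_1$, and a \emph{negative band} is the inverse of a positive one. Thus $\rk_n$ is the conjugation invariant word norm on $B_n$, studied by Brandenbursky and K\k{e}dra \cite{BK}. Question~\ref{question:main} asks whether $B_n\subset B_N$ is an isometric embedding, or at least a coarse embedding, for these norms.

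A factorization of $\beta\in B_n$ into $r$ bands describes a \emph{braided surface} of Euler characteristic $n-r$ in the $4$-ball, bounded by the closure $\widehat\beta$. Rudolph \cite{R} proved that the surfaces obtained in this way are, up to isotopy, exactly the oriented ribbon surfaces. In particular, a knot is ribbon if and only if, for some $n$, it is the closure of an $n$-braid of rank $n-1$. Grigsby \cite{G} explains how lower bounds for the rank might therefore give ribbon obstructions.

A braid is \emph{quasipositive} if it is a product of positive bands. If $e(\beta)$ denotes the exponent sum, then $(\rk_n(\beta)-e(\beta))/2$ is the least number of negative bands in a factorization of $\beta$. Orevkov showed that the vanishing of this number does not depend on the number of strands: $\beta\in B_n$ is quasipositive if and only if it is quasipositive in $B_N$ \cite{O2}, and also if and only if $\beta\sigma_n\in B_{n+1}$ is quasipositive \cite{O1}. Hence $\rk_n(\beta)=\rk_N(\beta)$ whenever $\rk_N(\beta)=|e(\beta)|$. We have found no answer to Question~\ref{question:main} for general braids in the literature.

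In this paper we answer both parts of the question for all $n$ and $N$.

\subsection{Motivation}
To compute the ribbon genus of a knot by Rudolph's theorem, one needs to know how many strands to use. In two important cases the least possible number is enough. A closed $3$-braid bounds a Seifert surface of minimal genus made of three disks and some bands (Bennequin \cite{Ben}), and a quasipositive link has a quasipositive representative of minimal braid index (Hayden \cite{H}). One might hope that additional strands can never save more than a controlled number of bands.

The most familiar lower bounds for the rank do not help to test this. Let $\chi_4$ denote the slice Euler characteristic. The bound $n-\chi_4(\widehat\beta)\leq\rk_n(\beta)$ holds for every $\rk_N(\beta)$ as well, since $\beta\sigma_n\cdots\sigma_{N-1}$ has the same closure as $\beta$. Homogeneous quasimorphisms give lower bounds, but they are bounded on commutators, and our examples are commutators. Further bounds, which we do not use, come from annular Khovanov--Lee homology \cite{GLW} and link Floer homology \cite{C}. We replace real valued quasimorphisms by maps to a free group.

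\subsection{Main results}
We write $[x,y]=xyx^{-1}y^{-1}$. The first result answers Question~\ref{question:main}.

\medskip
\noindent
{\bf Theorem~\ref{theorem:main}.} {\em
Let $2\leq n<N$. If $n=2$ or $(n,N)=(3,4)$ then $\rk_N=\rk_n$ on $B_n$. In every other case there are braids $\beta_M\in B_n$ such that $\rk_N(\beta_M)\leq 8$ and $\rk_n(\beta_M)$ grows linearly in $M$. For $n\geq4$ the bound $8$ can be replaced by $4$.}
\medskip

It follows from a sharp threshold for commutators. The case $l=m$ shows that the rank of an $m$-braid can stay large until the number of strands has doubled.

\medskip
\noindent
{\bf Theorem~\ref{theorem:threshold}.} {\em
Let $2\leq l\leq m\leq N$ and $m\geq3$. Then $\rk_N$ is bounded on the set $\{[x,y] \mid x\in B_l,\ y\in B_m\}$ if and only if $N\geq l+m$.}
\medskip

Next, Orevkov's theorem on stabilization has no analogue once a single negative band is allowed.

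\medskip
\noindent
{\bf Theorem~\ref{theorem:markov}.} {\em
For all $n\geq4$ and $k\geq1$ there is $\beta\in B_n$ such that $\beta\sigma_n$ is a product of two positive bands and one negative band, while every factorization of $\beta$ into bands of $B_n$ has at least $k$ negative bands.}
\medskip

Finally, the genus of braided surfaces at the minimal braid index is not controlled by the ribbon genus.

\medskip
\noindent
{\bf Theorem~\ref{theorem:ribbon}.} {\em
For every $k$ there is a ribbon knot of braid index three all of whose $3$-braid representatives have rank at least $k$.}
\medskip

The upper bounds come from the displacement trick of Burago, Ivanov and Polterovich \cite{BIP}. For the lower bounds we construct a map from $B_{l+m-1}$ to the free group $F_2$ that is a homomorphism up to a bounded error, where the error is measured in the conjugation invariant word norm of $F_2$ (Theorem~\ref{theorem:Phi}). Maps of this kind, with values in groups with bi-invariant metrics, appear in \cite{Ro, BGKM}. Our construction uses the projection theory of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBF, BBFS}. It is a noncommutative version of the constructions of quasimorphisms and quasicocycles in \cite{BBF2, HO}: we multiply the local contributions in order instead of adding them.

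\subsection{Organization of the paper}
Section~\ref{section:review} collects the facts on quasimorphisms and projections that we use. In Section~\ref{section:upper} we treat the cases where the rank is stable and prove the upper bounds. In Section~\ref{section:free} we construct the map to $F_2$. The four theorems above are proved in Section~\ref{section:results}.

\section{Quasimorphisms and projection systems}\label{section:review}

We identify $B_k$ with the mapping class group of a disk with punctures $p_1,\dots,p_k$. We denote the pure braid group by $P_k$, the full twist by $\Delta_k^2$, and the sphere with $k$ punctures by $S_k$. Collapsing the boundary of the disk to a puncture gives a homomorphism
\[ q_k: B_k\to\Mod(S_{k+1}). \]
For $k\geq3$ its kernel is $\langle\Delta_k^2\rangle$, and $q_k(P_k)$ has finite index.

A \emph{quasimorphism} on a group is a real function $f$ such that $|f(gh)-f(g)-f(h)|$ is bounded. It is \emph{homogeneous} if $f(g^j)=jf(g)$ for all $j\in\Z$. A homogeneous quasimorphism is conjugation invariant and is additive on commuting elements.

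\begin{proposition}[Malyutin \cite{Ma1}]\label{prop:fdtc}
For $k\geq3$ the fractional Dehn twist coefficient $\omega_k:B_k\to\R$ is a homogeneous quasimorphism with $\omega_k(\Delta_k^2)=1$. If $\beta$ has a word in which some $\sigma_i^{-1}$ does not occur, then $\omega_k(\beta)\geq0$. If $\beta$ has a word in which some $\sigma_i$ does not occur, then $\omega_k(\beta)\leq0$. In particular $\omega_k$ vanishes on $B_{k-1}$.
\end{proposition}

\begin{proposition}[Bestvina and Fujiwara \cite{BF}]\label{prop:BF}
For $k\geq4$, the homogeneous quasimorphisms on $\Mod(S_k)$ that vanish on all elements that are not pseudo-Anosov form an infinite dimensional vector space.
\end{proposition}

The vanishing holds because the quasimorphisms of \cite{BF} are bounded in terms of displacement in the curve graph. For $k=4$ one can instead use the surjection $\Mod(S_4)\to{\rm PSL}_2(\Z)$, which has finite kernel. The target is virtually free, and the vanishing is a single linear condition at the standard parabolic element.

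For $\beta\in P_N$ and $I\subset\{1,\dots,N\}$, let $\beta_I\in P_{|I|}$ be the braid formed by the strands in $I$. The next construction is due to Malyutin \cite{Ma2}.

\begin{lemma}\label{lemma:sum}
Let $\psi$ be a homogeneous quasimorphism on $B_k$ and let $N\geq k$. There is a homogeneous quasimorphism $\psi^{\Sigma}$ on $B_N$ such that
\[ \psi^{\Sigma}(\beta)=\sum_{|I|=k}\psi(\beta_I)\quad\mbox{ for all }\beta\in P_N. \]
\end{lemma}

\begin{proof}
The sum defines a homogeneous quasimorphism $F$ on $P_N$. Conjugating $\beta$ by an element of $B_N$ permutes the braids $\beta_I$ and conjugates each of them in $B_k$, so $F$ is invariant under $B_N$. Choose coset representatives $r_i$ for $P_N$, including the identity, and put $F(\beta r_i)=F(\beta)$. If $r_ir_j\in P_Nr_h$ then
\[ (\beta r_i)(\beta' r_j)=\beta\,(r_i\beta' r_i^{-1})\,(r_ir_jr_h^{-1})\,r_h. \]
Hence the extension is a quasimorphism, and we take its homogenization.
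\end{proof}

\begin{definition}[\cite{BBF}]
A \emph{projection system} is a family of metric spaces $\{L_A\}_{A\in\A}$ together with nonempty subsets $\pi_A(B)\subset L_A$ for $A\neq B$, such that the numbers $d_A(B,C)=\diam(\pi_A(B)\cup\pi_A(C))$ satisfy the following for some $\theta>0$.
\begin{itemize}
\item[(P0)] $d_A(B,B)\leq\theta$.
\item[(P1)] $\min\{d_A(B,C),d_B(A,C)\}\leq\theta$ for distinct $A,B,C$.
\item[(P2)] For all $B,C$, only finitely many $A$ satisfy $d_A(B,C)>\theta$.
\end{itemize}
\end{definition}

For $k\geq4$ the curve graph $\C(S_k)$ is hyperbolic, pseudo-Anosov elements act on it loxodromically \cite{MM1}, and the action of $\Mod(S_k)$ is acylindrical \cite{Bo}. For $k=4$ this is the Farey graph. It is equivariantly quasi-isometric to the Cayley graph of ${\rm PSL}_2(\Z)$ relative to a maximal parabolic subgroup, so acylindricity follows from \cite{Os}.

In an acylindrical action, a loxodromic element $h$ lies in a unique maximal virtually cyclic subgroup
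\[ E(h)=\{g \mid gh^jg^{-1}=h^{\pm j}\mbox{ for some }j\geq1\}; \]
see \cite[Section 6.1]{DGO}. Two elements are \emph{commensurable} if they have conjugate nonzero powers. We need the two standard examples of projection systems.

\begin{proposition}\label{prop:systems}
\begin{enumerate}
\item {\rm(\cite{MM2, Beh}; see \cite[Section 5]{BBF})} Let $\mathcal Y$ be a family of isotopy classes of connected essential subsurfaces, other than pairs of pants, of a surface of finite type. Suppose that the boundaries of any two of them intersect essentially. Then the curve graphs $\C(Y)$, $Y\in\mathcal Y$, with the subsurface projections $\pi_Y(\partial Y')$ form a projection system.
\item {\rm(\cite{BF, BBF}; see \cite[Sections 4.5 and 6.1]{DGO})} Let a group act acylindrically on a hyperbolic graph with a vertex $v$, and let $h_1,\dots,h_r$ be pairwise non-commensurable loxodromic elements. Then the sets $gE(h_i)v$, indexed by the cosets $gE(h_i)$, with the nearest point projections form a projection system.
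\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 4.1]{BBFS}}]\label{theorem:BBFS}
Let a group $G$ act on a projection system, preserving the metrics and the projections. There are $\theta'>0$ and $G$-invariant functions $d'_A(B,C)\geq0$, defined for $B,C\neq A$, with the following properties. They are symmetric in $B,C$, satisfy the triangle inequality, differ from $d_A(B,C)$ by a uniformly bounded amount, and satisfy {\rm(P0)} and {\rm(P2)} with the constant $\theta'$. Moreover,
\begin{equation}\label{eqn:strong}
d'_B(X,A)>\theta' \quad\Longrightarrow\quad d'_A(X,Z)=d'_A(B,Z)\ \mbox{ for all } Z\neq A.
\end{equation}
\end{theorem}

Fix $K\geq2\theta'$. For $X\neq Z$ consider the finite set
\[ \A(X,Z)=\{A\neq X,Z \mid d'_A(X,Z)>K\}. \]
The next lemma is also from \cite{BBFS}. We prove it in the form in which we use it.

\begin{lemma}\label{lemma:paths}
\begin{enumerate}
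\item The set $\A(X,Z)\cup\{X,Z\}$ can be arranged in a sequence $X=A_0,A_1,\dots,A_k=Z$, called the \emph{standard path} from $X$ to $Z$, in such a way that translates, reversals and subpaths of standard paths are standard paths.
\item Let $X,X',Z$ be distinct. Suppose that $\A(X,X')$, $\A(X',Z)$ and $\A(X,Z)$ are pairwise disjoint and contain none of $X,X',Z$. Then each of them has at most two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $d'_A(X,Z)>\theta'$ and $d'_B(X,A)>\theta'$. By (\ref{eqn:strong}) we have $d'_A(B,Z)=d'_A(X,Z)>\theta'$, so $B\neq Z$ and we may apply (\ref{eqn:strong}) again. We get
\begin{equation}\label{eqn:between}
d'_A(B,Z)=d'_A(X,Z)\quad\mbox{ and }\quad d'_B(X,Z)=d'_B(X,A).
\end{equation}

(1) Let $A\in\A(X,Z)$. We first show that
\begin{equation}\label{eqn:split}
\A(X,Z)=\A(X,A)\sqcup\{A\}\sqcup\A(A,Z).
\end{equation}
The inclusion $\supset$ follows from (\ref{eqn:between}) and its counterpart with $X$ and $Z$ exchanged. If $B\in\A(X,Z)\setminus\{A\}$, then one of $d'_B(X,A)$ and $d'_B(A,Z)$ exceeds $\theta'$, and by (\ref{eqn:between}) that one equals $d'_B(X,Z)$. This gives $\subset$. If both exceeded $\theta'$, then (\ref{eqn:strong}) would give $d'_A(X,Z)=d'_A(B,B)\leq\theta'$. So the union is disjoint.

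For $A,B\in\A(X,Z)$ put $B<A$ if $B\in\A(X,A)$. By (\ref{eqn:between}) this is equivalent to $A\in\A(B,Z)$. Together with (\ref{eqn:split}), this shows that $<$ is a total order, and that it is reversed when $X$ and $Z$ are exchanged. It restricts to the order of $\A(X,A)$ by definition, and hence by symmetry to that of $\A(A,Z)$.

(2) Suppose that $A<B<C$ in $\A(X,Z)$. Exchanging $X$ and $Z$ if necessary, we have $d'_B(X,X')>\theta'$. Since $d'_A(X,B)>K$, (\ref{eqn:between}) gives $d'_A(X,X')=d'_A(X,B)>K$. Thus $A\in\A(X,X')$, a contradiction.
\end{proof}

By convention the standard path from $X$ to itself consists of $X$ alone.

\section{Stable cases and upper bounds}\label{section:upper}

The rank is subadditive and is invariant under conjugation and inversion. It follows that
\begin{equation}\label{eqn:insert}
|\rk_n(ugw)-\rk_n(uw)|\leq\rk_n(g)\quad\mbox{ for all }u,g,w\in B_n.
\end{equation}

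\begin{proposition}\label{prop:stable}
If $n=2$ or $(n,N)=(3,4)$ then $\rk_N=\rk_n$ on $B_n$.
\end{proposition}

\begin{proof}
The exponent sum gives $\rk_N(\sigma_1^j)=|j|$ for all $N\geq 2$. The homomorphism $B_4\to B_3$ that fixes $\sigma_1,\sigma_2$ and sends $\sigma_3$ to $\sigma_1$ is a retraction, and it takes bands to bands.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $2\leq l\leq m$, $x\in B_l$ and $y\in B_m$. Then $\rk_{l+m}([x,y])\leq4l$.
\end{proposition}

\begin{proof}
Place $p_1,\dots,p_{l+m}$ in this order on a circle, so that $\sigma_i$ is the half twist about the chord $p_ip_{i+1}$. For a set $I$ of indices let $D_I$ be a thin neighborhood of the convex hull of $\{p_i\}_{i\in I}$. Put
\[ I_j=\{1,\dots,j\}\cup\{m+j+1,\dots,m+l\}\qquad(0\leq j\leq l). \]
For $j\geq1$ the chord $p_jp_{m+j}$ is a side of the polygon spanned by $I_j\cup I_{j-1}$. Exchange its endpoints by moving $p_j$ along the chord and $p_{m+j}$ along a nearby arc outside the polygon. This is a band $c_j$. During the motion, the convex hull of the points that started in $I_j$ contains no other puncture. Hence $c_j(D_{I_j})=D_{I_{j-1}}$ up to isotopy.

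Let $\rho=c_1\cdots c_l$. Then $\rho x^{-1}\rho^{-1}$ is supported in $D_{I_0}$, which is disjoint from $D_{\{1,\dots,m\}}$, so it commutes with $y$. Therefore $[x,y]=[[x,\rho],y]$, which is a product of four conjugates of $\rho^{\pm1}$.
\end{proof}

For powers of $\sigma_{n-1}$ a single band does the displacing.

\begin{lemma}\label{lemma:three}
Let $y\in B_{n-1}$, $M\in\Z$ and $\beta=\sigma_{n-1}^{1-M}\,[\sigma_{n-1}^M,y]\,\sigma_{n-1}^{M-1}\in B_n$. Then $\beta\sigma_n\in B_{n+1}$ is a product of two positive bands and one negative band. In particular $\rk_{n+1}([\sigma_{n-1}^M,y])\leq4$.
\end{lemma}

\begin{proof}
Put $x=\sigma_{n-1}^M$ and $c=\sigma_{n-1}^{-1}\sigma_n\sigma_{n-1}=\sigma_n\sigma_{n-1}\sigma_n^{-1}$. The braid relation gives $xc=c\,\sigma_n^M$. Since $\sigma_n$ commutes with $y$ we have $xc\,y\,c^{-1}x^{-1}=cyc^{-1}$, and so
\[ xc\,y\,x^{-1}y^{-1}=c\cdot(yc^{-1}y^{-1})\cdot(yxc\,x^{-1}y^{-1}). \]
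The left hand side equals $\sigma_{n-1}^{M-1}(\sigma_n\beta)\sigma_{n-1}^{1-M}$, which is conjugate to $\beta\sigma_n$.
\end{proof}

\section{Maps to the free group}\label{section:free}

In this section we fix integers $2\leq l\leq m$ with $m\geq3$, and we put
\[ N=l+m-1,\qquad G=B_N. \]
Note that $m<N<2m$. Let $Y_0$ be the standard subdisk containing $p_1,\dots,p_m$, and let $H\subset G$ be the stabilizer of its isotopy class. Restricting to $Y_0$ and collapsing $\partial Y_0$ gives a surjection
\[ H\to\overline H=q_m(B_m)\cong B_m/\langle\Delta_m^2\rangle,\qquad h\mapsto\bar h. \]
Its kernel $H_0$ consists of the classes that have a representative equal to the identity on $Y_0$. The group $H$ acts on $\C(Y_0)=\C(S_{m+1})$ through $\overline H$. Define
\begin{equation}\label{eqn:b}
b=b_m=\sigma_1^{4}\,\sigma_2^{-2}\,\sigma_3^{2}\,\sigma_4^{-2}\cdots\sigma_{m-1}^{\pm2}\in P_m.
\end{equation}

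\begin{lemma}\label{lemma:b}
The element $\bar b$ is pseudo-Anosov, and no nonzero power of it is conjugate in $\overline H$ to its inverse.
\end{lemma}

\begin{proof}
The braid $\sigma_i^2$ is the Dehn twist about the round curve enclosing $p_i$ and $p_{i+1}$. The curves with $i$ odd and those with $i$ even form two multicurves that together fill $S_{m+1}$. Thus $\bar b$ is pseudo-Anosov by Penner's construction \cite{P}.

The homogeneous quasimorphism $e-m(m-1)\omega_m$ vanishes on $\Delta_m^2$, so it descends to $\overline H$. By Proposition~\ref{prop:fdtc} we have $\omega_m(b)=0$. Hence its value at $\bar b$ is $e(b)\in\{2,4\}$, which is nonzero.
\end{proof}

The next lemma uses the fact that fewer than $l$ punctures lie outside $Y_0$.

\begin{lemma}\label{lemma:f}
There are $a\in B_l$ and a homogeneous quasimorphism $f:G\to\R$ such that
\begin{enumerate}
\item $f$ vanishes on $H_0$ and $f(a)\neq0$, and
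\item either $\bar a$ fixes a vertex of $\C(Y_0)$, or it is pseudo-Anosov and not commensurable with $\bar b$.
\end{enumerate}
If $l=2$ we can take $a=\sigma_1$.
\end{lemma}

\begin{proof}
If $l<m$ then every $a\in B_l$ fixes the curve enclosing $p_1,\dots,p_l$, so (2) is automatic. We consider two cases.

\medskip\noindent
{\bf Case 1:} $l=2$.

\noindent
The complement of $Y_0$ is a once punctured annulus, so $H_0$ is the abelian group generated by $\Delta_m^2$ and $\Delta_N^2$. By Proposition~\ref{prop:fdtc} and Lemma~\ref{lemma:sum},
\[ \omega_3^\Sigma(\sigma_1)=\omega_N(\sigma_1)=0,\qquad \omega_3^\Sigma(\Delta_m^2)=\binom m3\neq0,\qquad \omega_N(\Delta_m^2)=0,\qquad \omega_N(\Delta_N^2)=1. \]
Hence there are real numbers $\kappa,\kappa'$ such that $f=e-\kappa\,\omega_3^\Sigma-\kappa'\omega_N$ vanishes at both generators of $H_0$. We have $f(\sigma_1)=1$.

\medskip\noindent
{\bf Case 2:} $l\geq3$.

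\noindent
Take a nonzero $\phi$ on $\Mod(S_{l+1})$ as in Proposition~\ref{prop:BF}. If $l=m$ we also require $\phi(\bar b)=0$. Since $q_l(P_l)$ has finite index, there is $a\in P_l$ with $\phi(q_l(a))\neq0$. If $l=m$, it follows that $\bar a$ is pseudo-Anosov and not commensurable with $\bar b$. So (2) holds.

Capping the boundary with an unpunctured disk gives a homomorphism $B_{l+1}\to\Mod(S_{l+1})$. Let $\psi$ be the pullback of $\phi$ to $B_{l+1}$, and let $f=\psi^\Sigma$. A homeomorphism of $S_{l+1}$ that is the identity on a disk containing at least two punctures fixes an essential curve, so $\phi$ vanishes on its class.

Let $\beta\in H_0\cap P_N$ and $|I|=l+1$. Only $l-1$ punctures lie outside $Y_0$, so $Y_0$ contains at least two punctures of $I$, and $\psi(\beta_I)=0$. Thus $f$ vanishes on $H_0\cap P_N$, and by homogeneity on $H_0$. In the same way $\psi(a_I)=0$ if $I$ contains two indices larger than $l$. The remaining sets are $I=\{1,\dots,l,j\}$ with $l<j\leq N$, and for these $\psi(a_I)=\phi(q_l(a))$. Hence $f(a)=(m-1)\phi(q_l(a))\neq0$.
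\end{proof}

Let $F_2$ be the free group on $s$ and $t$. For $w\in F_2$ let $\|w\|$ be the least number of conjugates of $s^{\pm1},t^{\pm1}$ whose product is $w$. All distances in $F_2$ refer to the bi-invariant metric $\|u^{-1}w\|$. The following lemma is a case of the description of this norm by cancellations \cite{BGKM}.

\begin{lemma}\label{lemma:free}
We have $\|[s^p,t^q]\|\geq\min\{|p|,|q|\}$.
\end{lemma}

\begin{proof}
Call a word \emph{$r$-trivial} if it represents the identity after at most $r$ letters are deleted. A product of $r$ conjugates of letters, written out in full, is $r$-trivial.

Cancelling an adjacent pair $xx^{-1}$ preserves this property. This is clear if both letters, or neither, are among the deleted ones. Suppose that exactly one is. In a free reduction of the remaining word the other one cancels against some letter $z$, and the subword between them is trivial. So we may delete $z$ instead.

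Thus the reduced word of any $w$ is $\|w\|$-trivial. If fewer than $\min\{|p|,|q|\}$ letters are deleted from $s^pt^qs^{-p}t^{-q}$, the result is still reduced and nonempty.
\end{proof}

Here is the main technical result. We take $a$ from Lemma~\ref{lemma:f} and $b$ from (\ref{eqn:b}).

\begin{theorem}\label{theorem:Phi}
There are a map $\Phi:G\to F_2$ and constants $C_0,\e>0$ with the following properties.
\begin{enumerate}
\item $\Phi(g^{-1})=\Phi(g)^{-1}$ and $\|\Phi(g)\Phi(h)\Phi(gh)^{-1}\|\leq C_0$ for all $g,h\in G$.
\item For every $M\geq1$ there are integers $p,q$ with $|p|,|q|\geq\e M-C_0$ such that $\Phi(b^M)=t^q$ and $\Phi(a^M)$ is within distance $C_0$ of $s^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof ``bounded'' means bounded by a constant that depends only on $l$, $m$ and the choices fixed along the way.

\medskip\noindent
{\bf Step 1:} The projection system.

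\noindent
Let $E\subset H$ be the preimage of $E(\bar b)\subset\overline H$. By Lemma~\ref{lemma:b} a power of $\bar b$ is central in the virtually cyclic group $E(\bar b)$, so $E(\bar b)$ maps onto $\Z$ with finite kernel. Let
\[ \tau:E\to\Z \]
be the resulting homomorphism. Then $\tau(b)\neq0$, and $H_0$ has finite index in $\ker\tau$. Hence $f$ vanishes on $\ker\tau$ and is bounded on each of its cosets. Fix a vertex $v\in\C(Y_0)$. Since $\bar b$ is loxodromic, for $x\in E$ we have
\begin{equation}\label{eqn:tau}
d(v,xv)\mbox{ is bounded}\ \Longleftrightarrow\ \tau(x)\mbox{ is bounded}\ \Longrightarrow\ f(x)\mbox{ is bounded}.
\end{equation}

Let $\A=G/E$. For a coset $A=gE$ put
\[ Y_A=gY_0,\qquad L_A=gEv\subset\C(Y_A). \]
For a set $V$ of vertices of $\C(Y_A)$, let $\Pi_A(V)\subset L_A$ be the union of the nearest point projections of its elements.

If $Y_A\neq Y_B$ then $\partial Y_A$ and $\partial Y_B$ intersect essentially. Indeed, two disks with $m$ punctures each cannot be disjoint because $2m>N$, and if they are nested then they are isotopic. So for $A\neq B$ we can define
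\[
\pi_A(B)=
\begin{cases}
\Pi_A(L_B) & (Y_B=Y_A),\\
\Pi_A(\pi_{Y_A}(\partial Y_B)) & (Y_B\neq Y_A).
\end{cases}
\]

\begin{claim}\label{claim:system}
The spaces $L_A$ with the subsets $\pi_A(B)$ form a $G$-invariant projection system.
\end{claim}

\begin{claim}\label{claim:a}
Let $M\geq1$ and $Z=a^ME$. Then $Z\neq E$. The distance from $v$ to $\pi_E(Z)$, the distance from $a^Mv$ to $\pi_Z(E)$, and the numbers $d_A(E,Z)$ for $A\neq E,Z$ are bounded independently of $M$ and $A$.
\end{claim}

We postpone the proofs of the claims. Take $d'$ and $\theta'$ from Theorem~\ref{theorem:BBFS}. By Claim~\ref{claim:a} we can choose $K\geq2\theta'$ so large that
\begin{equation}\label{eqn:empty}
\A(E,a^ME)=\emptyset\quad\mbox{ for all }M\geq1.
\end{equation}

\medskip\noindent
{\bf Step 2:} Words along standard paths.

\noindent
For $x,y$ in the same coset $A$, say that $x$ is \emph{lower} than $y$ if $\tau(x^{-1}y)>0$. Let $B\neq A$. By (P0) and (\ref{eqn:tau}) there is a lowest $x\in A$ with $xv\in\pi_A(B)$. Put
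\[ Q(A,B)=x\ker\tau\subset A. \]
This set does not depend on the choice of $x$, and $Q(gA,gB)=gQ(A,B)$. For each $y\in Q(A,B)$ the vertex $yv$ is at bounded distance from $\pi_A(B)$.

Since $f$ vanishes on $\ker\tau$, the set
\[ \{f(y^{-1}x)\mid y\in Q(A,B),\ x\in Q(B,A)\}\subset\R \]
has bounded diameter. Let $\lambda(A,B)\in\Z$ be the mean of its supremum and infimum, rounded toward zero. Then $\lambda$ is $G$-invariant, $\lambda(B,A)=-\lambda(A,B)$, and $\lambda(A,B)$ is at bounded distance from every element of the set.

Let $g,h\in G$ and let $A_0,\dots,A_k$ be the standard path from $gE$ to $hE$. Put $x_0=g$ and $y_k=h$. Choose $x_i\in Q(A_i,A_{i-1})$ for $i>0$ and $y_i\in Q(A_i,A_{i+1})$ for $i<k$. The integers $n_i=\tau(x_i^{-1}y_i)$ do not depend on these choices. Define
\[ W(g,h)=t^{n_0}\,s^{\lambda(A_0,A_1)}\,t^{n_1}\cdots s^{\lambda(A_{k-1},A_k)}\,t^{n_k}\in F_2. \]
By Lemma~\ref{lemma:paths}(1), $W$ is invariant under left translation, $W(h,g)=W(g,h)^{-1}$, and
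\begin{equation}\label{eqn:concat}
W(g,h)=W(g,z)W(z,h)\quad\mbox{ for all } z\in A_0\cup\dots\cup A_k.
\end{equation}

\begin{claim}\label{claim:triangle}
The norm of $T(g_1,g_2,g_3)=W(g_1,g_2)W(g_2,g_3)W(g_3,g_1)$ is bounded independently of $g_1,g_2,g_3\in G$.
\end{claim}

\medskip\noindent
{\bf Step 3:} The map $\Phi$.

\noindent
Define $\Phi(g)=W(1,g)$. Then $\Phi(g^{-1})=W(g,1)=\Phi(g)^{-1}$ and
\[ \Phi(g)\Phi(h)\Phi(gh)^{-1}=T(1,g,gh). \]
So (1) follows from Claim~\ref{claim:triangle}.

Since $b\in E$ we have $\Phi(b^M)=t^{M\tau(b)}$. Let $Z=a^ME$, $y\in Q(E,Z)$ and $x\in Q(Z,E)$. By (\ref{eqn:empty}),
\[ \Phi(a^M)=t^{\tau(y)}\,s^{\lambda(E,Z)}\,t^{\tau(x^{-1}a^M)}. \]
By Claim~\ref{claim:a} and (\ref{eqn:tau}) the two exponents of $t$ are bounded, and so are $f(y)$ and $f(x^{-1}a^M)$. From $a^M=y\,(y^{-1}x)\,(x^{-1}a^M)$ we see that $\lambda(E,Z)$ is at bounded distance from $Mf(a)$. As $f(a)\neq0$, this proves (2).
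\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:system}]
Invariance is clear. By Proposition~\ref{prop:systems}(1) the disks $gY_0$ form a projection system. By Proposition~\ref{prop:systems}(2), for each such disk $Y$, so do the cosets $A$ with $Y_A=Y$. Since $G$ permutes the disks transitively, one constant $\theta_0$ works for all these systems. The sets $L_A$ are uniformly quasiconvex, so each $\Pi_A$ takes sets of bounded diameter to sets of bounded diameter. This gives (P0).

The group $\overline H$ has finitely many orbits of vertices, and $E(\bar b)$ has infinite index in it. Hence every vertex of $\C(Y)$ is at bounded distance from $L_{C'}$ for at least three cosets $C'$ with $Y_{C'}=Y$. If $Y_C\neq Y$ we apply this to a vertex of $\pi_Y(\partial Y_C)$, and call the resulting cosets $C'$ \emph{substitutes} for $C$ in $Y$. For a substitute, $d_A(C,C')$ is bounded for all $A\neq C'$ with $Y_A=Y$.

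We check (P1). Suppose that $Y_A=Y_B$. If $Y_C$ is a different disk, replace $C$ by a substitute other than $A$ and $B$. Then apply (P1) inside $Y_A$. Now suppose that $Y_A\neq Y_B$. If $Y_C=Y_B$ then $\pi_A(B)=\pi_A(C)$, and if $Y_C=Y_A$ then $\pi_B(A)=\pi_B(C)$. If the three disks are distinct, then (P1) for the disks bounds one of $d_{Y_A}(Y_B,Y_C)$ and $d_{Y_B}(Y_A,Y_C)$, and hence one of $d_A(B,C)$ and $d_B(A,C)$.

We check (P2). Fix $B$ and $C$. All but finitely many disks $Y$ differ from $Y_B,Y_C$ and satisfy $d_Y(Y_B,Y_C)\leq\theta_0$. If $Y_A$ is such a disk then $d_A(B,C)$ is bounded. In each of the remaining disks $Y$, let $B'=B$ if $Y_B=Y$ and let $B'$ be a substitute for $B$ otherwise, and define $C'$ likewise. For $A\neq B',C'$ with $Y_A=Y$, the number $d_A(B,C)$ differs from $d_A(B',C')$ by a bounded amount, and the latter exceeds $\theta_0$ for only finitely many $A$. So (P2) holds for a large enough $\theta$, independent of $B$ and $C$.
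\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:a}]
The diameter of $\Pi_A(\langle a\rangle v)$ is bounded uniformly over all $A$ with $Y_A=Y_0$. If $\bar a$ fixes a vertex, this is because the orbit $\langle a\rangle v$ is bounded. Otherwise it is (P0) in Proposition~\ref{prop:systems}(2), applied to the non-commensurable elements $\bar a$ and $\bar b$.

Suppose that $a^M\in E$. Then $\langle a^M\rangle v$ is its own projection to $L_E$, so it is bounded. Hence $\tau(a^M)=0$ and $f(a^M)=0$, which contradicts Lemma~\ref{lemma:f}. Thus $Z\neq E$.

We have $Y_Z=Y_0$, $v\in L_E$ and $a^Mv\in L_Z$. If $Y_A\neq Y_0$ then $\pi_A(E)=\pi_A(Z)$. If $Y_A=Y_0$ then $\Pi_A(v)\subset\pi_A(E)$ for $A\neq E$, and $\Pi_A(a^Mv)\subset\pi_A(Z)$ for $A\neq Z$. Also $\Pi_E(v)=\{v\}$ and $\Pi_Z(a^Mv)=\{a^Mv\}$. All three bounds now follow from the first paragraph and (P0).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:triangle}]
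Put $X_i=g_iE$. The norm of $T$ is unchanged when the $g_i$ are permuted. If one $X_i$ lies on the standard path between the other two, in particular if two of them coincide, then $T=1$ by (\ref{eqn:concat}). If there is $A\in\A(X_1,X_2)\cap\A(X_1,X_3)$, then for $z\in A$ we have
\[ T(g_1,g_2,g_3)=W(g_1,z)\,T(z,g_2,g_3)\,W(g_1,z)^{-1}, \]
and the new triangle has shorter perimeter. So we may assume the hypothesis of Lemma~\ref{lemma:paths}(2). The three standard paths then form a cycle $A_1,\dots,A_k$ with $k\leq9$. Taking indices modulo $k$, choose $x_i\in Q(A_i,A_{i-1})$ and $y_i\in Q(A_i,A_{i+1})$. Then $T$ is conjugate to
\begin{equation}\label{eqn:cycle}
\prod_{i=1}^k t^{\tau(x_i^{-1}y_i)}\,s^{\lambda(A_i,A_{i+1})}.
\end{equation}

We show that $d'_{A_i}(A_{i-1},A_{i+1})\leq2K$. If $A'$ is the neighbor of $A$ on the standard path from $A$ to $X$, then either $A'=X$ or $d'_{A'}(X,A)>K$. In both cases $d'_A(A',\cdot)=d'_A(X,\cdot)$ by (\ref{eqn:strong}). Hence at a corner, say $A_i=X_1$, the number in question is $d'_{X_1}(X_2,X_3)\leq K$. At an interior vertex of a side, say $A_i\in\A(X_1,X_2)$, it is
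\[ d'_{A_i}(X_1,X_2)\leq d'_{A_i}(X_1,X_3)+d'_{A_i}(X_3,X_2)\leq2K. \]

It follows that $d(x_iv,y_iv)$ is bounded. By (\ref{eqn:tau}) so are $\tau(x_i^{-1}y_i)$ and $f(x_i^{-1}y_i)$. Thus (\ref{eqn:cycle}) is at bounded distance from $s^\Lambda$, where $\Lambda=\sum_i\lambda(A_i,A_{i+1})$. Apply $f$ to the identity
\[ \prod_{i=1}^k (x_i^{-1}y_i)(y_i^{-1}x_{i+1})=1, \]
which has at most $18$ factors. We find that $\sum_i f(y_i^{-1}x_{i+1})$ is bounded, and hence so is $\Lambda$.
\end{proof}

\section{Instability of the rank}\label{section:results}

\begin{theorem}\label{theorem:threshold}
Let $2\leq l\leq m\leq N$ and $m\geq3$. Then $\rk_N$ is bounded on the set $\{[x,y] \mid x\in B_l,\ y\in B_m\}$ if and only if $N\geq l+m$. More precisely, it is at most $4l$ there if $N\geq l+m$. If $N<l+m$, then $\rk_N([a^M,b_m^M])$ grows linearly in $M$ for some $a\in B_l$, and for $l=2$ we can take $a=\sigma_1$.
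\end{theorem}

\begin{proof}
The rank does not increase with $N$. So the upper bound is Proposition~\ref{prop:upper}, and for the lower bound we may assume that $N=l+m-1$.

Take $\Phi$ from Theorem~\ref{theorem:Phi}. By (1), the image of a band $g\sigma_1^{\pm1}g^{-1}$ is within $2C_0$ of $\Phi(g)\Phi(\sigma_1)^{\pm1}\Phi(g)^{-1}$. Hence
\[ \|\Phi(\beta)\|\leq\big(\|\Phi(\sigma_1)\|+3C_0\big)\,\rk_N(\beta)\quad\mbox{ for all }\beta\in B_N. \]
By (1) and (2), $\Phi([a^M,b^M])$ is within $5C_0$ of a commutator $[s^p,t^q]$ with $|p|,|q|\geq\e M-C_0$. Lemma~\ref{lemma:free} gives
\[ \rk_N([a^M,b^M])\geq\frac{\e M-6C_0}{\|\Phi(\sigma_1)\|+3C_0}. \]
Subadditivity gives a linear upper bound.
\end{proof}

We can now answer Question~\ref{question:main}.

\begin{theorem}\label{theorem:main}
Let $2\leq n<N$. If $n=2$ or $(n,N)=(3,4)$ then $\rk_N=\rk_n$ on $B_n$. In every other case there are braids $\beta_M\in B_n$ such that $\rk_N(\beta_M)\leq 8$ and $\rk_n(\beta_M)$ grows linearly in $M$. For $n\geq4$ the bound $8$ can be replaced by $4$.
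\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:stable}.

Let $n\geq4$ and put
\begin{equation}\label{eqn:beta}
\beta_M=[\sigma_{n-1}^M,b_{n-1}^M].
\end{equation}
Lemma~\ref{lemma:three} gives $\rk_N(\beta_M)\leq4$. Write $\sigma_{n-1}=g\sigma_1g^{-1}$ with $g\in B_n$. By (\ref{eqn:insert}),
\[ \rk_n(\beta_M)\geq\rk_n([\sigma_1^M,b_{n-1}^M])-4\,\rk_n(g). \]
The right hand side grows linearly by Theorem~\ref{theorem:threshold} with $(l,m)=(2,n-1)$.

Let $n=3$ and $N\geq5$, and put $\beta_M=[\sigma_1^M,b_3^M]$. Both assertions follow from Theorem~\ref{theorem:threshold} with $(l,m)=(2,3)$.
\end{proof}

\begin{theorem}\label{theorem:markov}
For all $n\geq4$ and $k\geq1$ there is $\beta\in B_n$ such that $\beta\sigma_n$ is a product of two positive bands and one negative band, while every factorization of $\beta$ into bands of $B_n$ has at least $k$ negative bands.
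\end{theorem}

\begin{proof}
Take the conjugate $\beta$ of (\ref{eqn:beta}) given by Lemma~\ref{lemma:three}, with $M$ so large that $\rk_n(\beta)\geq2k$. Since $e(\beta)=0$, half of the bands in any factorization of $\beta$ are negative.
\end{proof}

For the last theorem we use the classification of closed $3$-braids by Birman and Menasco \cite{BM} in the following form. Suppose that $\gamma\in B_3$ is not conjugate to a braid
\begin{equation}\label{eqn:flype}
\sigma_1^u\sigma_2^v\sigma_1^w\sigma_2^{\pm1}\qquad(u,v,w\in\Z).
\end{equation}
Then $\widehat\gamma$ has braid index three, and every $3$-braid with the same oriented closure is conjugate to $\gamma$. Slice knots of braid index three were studied by Lisca \cite{L}. The new point below is the rank, and we check directly that the knots are ribbon.

\begin{theorem}\label{theorem:ribbon}
For every $k$ there is a ribbon knot of braid index three all of whose $3$-braid representatives have rank at least $k$.
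\end{theorem}

\begin{proof}
For odd $M\geq 1$ let
\[ \gamma_M=\sigma_1^M\,b_3^M\,\sigma_2^{-M}\,b_3^{-M}\in B_3. \]
Since $b_3$ is pure, the closure $K_M$ of $\gamma_M$ is a knot.

We show that $K_M$ is ribbon. Consider the two arcs in the third position just below and just above the block $\sigma_2^{-M}$. Perform an oriented saddle move along a flat strip that joins them on the right of the block. After the move, the third strand runs straight past the block, and the block is closed up on its right side. The block has become a local knot $T(2,-M)$ in the second strand. Without this local knot, the link is the closure of $\sigma_1^Mb_3^Mb_3^{-M}=\sigma_1^M$. As $b_3$ is pure, the local knot lies on the component $T(2,M)$. So one saddle move turns $K_M$ into the split union of an unknot and the ribbon knot $T(2,M)\#T(2,-M)$. Hence $K_M$ is ribbon.

We have $\sigma_2=c^{-1}\sigma_1c$ for the band $c=\sigma_2\sigma_1\sigma_2^{-1}$. By (\ref{eqn:insert}),
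\[ \rk_3(\gamma_M)\geq\rk_3([\sigma_1^M,b_3^M])-2, \]
which tends to infinity by Theorem~\ref{theorem:threshold}. The same substitution shows that the braid (\ref{eqn:flype}) has rank at most $|u+v+w|+3$. This equals $4$ when its exponent sum is zero. Since $e(\gamma_M)=0$, for large $M$ the braid $\gamma_M$ is not conjugate to such a braid, and the classification applies.
\end{proof}

\begin{remark}
Feller \cite{F} asks whether some real valued quasimorphism on $B_n$ fails to be bounded by an affine function of the slice genus of the closure. The proof above shows that the $F_2$-valued map $\Phi$ is unbounded on $3$-braids whose closures are ribbon knots. This does not answer his question, since every real valued quasimorphism is bounded on the braids $\gamma_M$.
\end{remark}

We end with the smallest case in which one extra strand changes the rank.

\begin{example}
Let $y=(\sigma_1^4\sigma_2^{-2})^M$ and $\beta_M=\sigma_3^M\,y\,\sigma_3^{-M}y^{-1}\in B_4$. By Theorem~\ref{theorem:main} the number of bands needed to write $\beta_M$ in $B_4$ grows linearly in $M$. In $B_5$ put $c=\sigma_4\sigma_3\sigma_4^{-1}$ and $c'=\sigma_3^Mc\,\sigma_3^{-M}$. Then $c'^{-1}c=\sigma_3^M\sigma_4^{-M}$, and $\sigma_4$ commutes with $y$. Hence
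\[ \beta_M=c'^{-1}\cdot c\cdot(y\,c^{-1}y^{-1})\cdot(y\,c'\,y^{-1}) \]
is a product of four bands for every $M$.
\end{example}

\end{document}
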